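# Bounds on the Mass of the Lowest Scalar ($0^{++}$) Glueball from Causal QCD Sum Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest scalar glueball of SU(3) gluodynamics is studied with moments that depend on the correlator only at real times $t<2z$. Instantons larger than $z$ drop out of the direct instanton term exactly. The smaller ones can be eliminated as well, provided their size distribution grows at least as fast as $\rho^4$. The resulting mass bound contains no continuum threshold, no resonance model and no instanton parameter. With the five-loop correlator, the standard gluon condensate and $z=0.33$ fm, it gives $M\lesssim 8.1\,\Lambda_{\overline{\rm MS}}$. The semiclassical instanton density sharpens this to $M\lesssim7.5\,\Lambda_{\overline{\rm MS}}\approx1.9$ GeV. The numbers assume that the short-distance expansion holds for $t<2z$.

## 1 Introduction

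In QCD without quarks every hadron is a glueball. Lattice calculations find that the lightest one is a scalar, with mass $1653\pm26$ MeV for a Sommer scale $r_0=0.472$ fm [1]. With $r_0\Lambda\approx0.65$ [2], where $\Lambda\equiv\Lambda_{\overline{\rm MS}}$, this is $M\approx6.1\Lambda$. Results from QCD sum rules still range from about 1.2 to 1.8 GeV, depending on how the continuum and the instantons are treated [3].

Novikov *et al.* [4] set up the sum rules in this channel and found the low-energy theorem and the large instanton effects. Bagan and Steele [5] added radiative corrections. Huang and Zhang [6] compared the Borel moments $R_k$ and selected the ratio $R_2/R_1$. They obtained $1710\pm110$ MeV without radiative corrections and $1580\pm150$ MeV with them. More recently, Chen *et al.* [7] found $1.78^{+0.14}_{-0.17}$ GeV.

Such values depend strongly on the continuum threshold $s_0$. For ${\rm Im}\,\Pi\propto s^2$ and a small Borel parameter $\tau$ one has $R_2/R_1=4s_0/5$, which is already $(1.70\ {\rm GeV})^2$ at the threshold chosen in Ref. [6]. Kang and Yang [8] showed that the scalar moments of Ref. [7] are reproduced to 1% by spectra with no state within 30% of the fitted mass.

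The work closest to ours is that of Harnett, Steele and Elias [9]. They used positivity to obtain upper bounds without $s_0$, and they observed that instantons raise one ratio of moments and lower the next. Their three-loop bound, about 1.25 GeV, refers to three light flavours and does not apply to gluodynamics. It takes the density and size of instantons from the liquid model. Forkel [10] used more realistic size distributions, together with a threshold. In all these Borel sum rules, instantons of every size contribute.

In this paper we remove the threshold and the instanton model together. A correlator in an instanton field of size $\rho$ is known to have a singularity at timelike distance $2\rho$ [11]. We therefore choose a weight whose Fourier transform in time has bounded support. Weights of this kind are familiar from the conformal bootstrap [12], and Bessel functions also arise in Migdal's Padé method [13]. To our knowledge, the exact cutoff on instanton sizes in a sum rule, the inequalities (19) and the mass bound (21) are new.

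Sect. 2 defines the moments and proves their causal property. In Sect. 3 we calculate them, eliminate the instanton term and give the numerical results. Sect. 4 is a summary.

## 2 Causal sum rules for the scalar glueball

Put $a=\alpha_s/\pi$. The five-loop $\beta$ function [14] is

$$
\frac{da}{d\ln\mu^2}=-\frac{11}{4}a^2B(a),\qquad B=1+2.3182a+8.1165a^2+41.538a^3+190.75a^4 .\tag{1}
$$

We use the renormalization-group invariant current $j=\alpha_sB(a)\,G^a_{\mu\nu}G^a_{\mu\nu}$ and its correlator

$$
\Pi(Q^2)=i\int d^4x\,e^{iqx}\langle0|T\,j(x)j(0)|0\rangle,\qquad Q^2=-q^2 .
$$

The spectral measure $d\sigma(s)={\rm Im}\,\Pi(s)\,ds/\pi$ is positive, and its support begins at $s=M^2$. The dispersion relation and the low-energy theorem [4] are

$$
\Pi(Q^2)=\Pi(0)+Q^2\Pi'(0)+\frac{Q^4}{2}\Pi''(0)-Q^6\int\frac{d\sigma(s)}{s^3(s+Q^2)},\qquad \Pi(0)=\frac{32\pi}{11}\langle j\rangle .\tag{2}
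$$

At short distances $\Pi$ has three parts. The perturbative part is known to five loops, from Eqs. (3.1)–(3.9) of Ref. [15]. It has $d\sigma=s^2A(s)\,ds$, where $a=a(s)$ and

$$
\begin{aligned}
A&=2a^2B^2\,(1+18.25a+242.97a^2+2553.0a^3+21295a^4)\\
&=2a^2\,(1+22.886a+349.19a^2+4194.6a^3+41225a^4).
\end{aligned}\tag{3}
$$

The condensate part is, in the notation of Ref. [6],

$$
\Pi^{\rm cond}=C(Q^2)\langle j\rangle+8\alpha_s^2\frac{\langle gG^3\rangle}{Q^2}+8\pi\alpha_s\frac{\langle\alpha_s^2G^4\rangle}{Q^4}.\tag{4}
$$

For our current, Eq. (4.25) of Ref. [16] reads $dC/d\ln Q^2=-11\pi a^2B\,(1+\frac{1151}{66}a)$. The low-energy theorem refers to the usual choice of contact term, in which $C\to0$ as $Q\to\infty$. Integrating with Eq. (1) gives

$$
C=4\pi a\Big(1+\frac{1151}{132}a\Big),\qquad a=a(Q^2).\tag{5}
$$

Direct instantons and anti-instantons, each with size distribution $D(\rho)\ge0$, contribute [4, 9]

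$$
\Pi^{I}=32\pi^2\int d\rho\,D(\rho)\,\rho^4Q^4K_2^2(Q\rho).\tag{6}
$$

In place of the Borel moments we define

$$
S_k(z)=\int s^k\,w^2(z\sqrt s)\,d\sigma(s),\qquad w(x)=3840\,\frac{J_5(x)}{x^5},\qquad k=-1,0,1 .\tag{7}
$$

Here $w(0)=1$ and $w^2=O(x^{-11})$, so the integrals converge without a continuum subtraction. Since $s\ge M^2$ on the support of $\sigma$,

$$
M^2S_{-1}\le S_0,\qquad M^2S_0\le S_1 .\tag{8}
$$

We now show that $S_k$ involves only short times. Let $F(t)$ be the distribution on $t\ge0$ whose Laplace transform in $Q$ is $[\Pi(0)-\Pi(Q^2)]/Q$. By Eq. (2),

$$
F=-\Pi'(0)\,\delta'-\tfrac12\Pi''(0)\,\delta'''+\partial_t^5\Big[\theta(t)\int d\sigma\,s^{-7/2}\sin(\sqrt s\,t)\Big].
$$

For $t>0$ one has $-F'(t)=i\int d^3x\,\langle[j(t,{\bf x}),j(0)]\rangle$, which involves only proper times up to $t$. Define

$$
\varphi_k(t)=\frac2\pi\int_0^\infty dp\,p^{2k+2}w^2(zp)\cos pt .
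$$

This function is even and five times continuously differentiable. Poisson's integral $w(x)\propto\int_{-1}^1(1-u^2)^{9/2}e^{ixu}du$ shows that $\varphi_k$ is a derivative of the convolution of two functions supported in $[-z,z]$. Hence $\varphi_k=0$ for $|t|\ge2z$.

Pair $F$ with $\varphi_k$. The terms $\delta'$ and $\delta'''$ drop out because $\varphi_k$ is even. For the same reason, five integrations by parts leave no boundary term, and

$$
-\int_0^\infty\varphi_k^{(5)}(t)\sin pt\,dt=p^5\int_0^\infty\varphi_k(t)\cos pt\,dt=p^{2k+7}w^2(zp).
$$

It follows that

$$
S_k(z)=\int dt\,\varphi_k(t)\,F(t).\tag{9}
$$

Thus the moments depend on $F(t)$ only for $t<2z$.

**Our dynamical assumption is that Eqs. (3)–(6), together with $\Pi(0)$, describe $F(t)$ for $t<2z$.** Nothing is assumed about later times or about the shape of the spectrum.

## 3 Moments and numerical results

A term $Q^{-2v}$ in $\Pi(Q^2)$ contributes $-t_+^{2v}/\Gamma(2v+1)$ to $F$. For $-\frac12<v<0$, Eq. (9) turns it into $(2/\pi)\sin\pi v\int_0^\infty dp\,p^{2k+1-2v}w^2(zp)$. We use the Weber–Schafheitlin integral

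$$
\int_0^\infty\frac{J_5^2(x)}{x^{\lambda}}\,dx=\frac{\Gamma(\frac\lambda2)\,\Gamma(\frac{11-\lambda}2)}{2\sqrt\pi\,\Gamma(\frac{\lambda+1}2)\,\Gamma(\frac{11+\lambda}2)},\qquad0<\lambda<11,\tag{10}
$$

and the reflection formula for $\Gamma$. The contribution to $S_k$ is then

$$
Q^{-2v}\ \longrightarrow\ (-1)^kz^{2n}\Phi(n),\qquad n=v-k-1,\qquad
\Phi(n)=\frac{3840^2\,\Gamma(n+\frac{11}2)}{\sqrt\pi\,\Gamma(n+1)\Gamma(n+6)\Gamma(n+11)} .\tag{11}
$$

Both sides are analytic for ${\rm Re}\,v>-3$, so the rule holds in that half-plane. Logarithms are obtained by differentiating in $v$.

We write $S_k=T_k+S_k^I$, where $S_k^I$ comes from Eq. (6). From here on we set $\mu=4/z$ and $a=a(\mu^2)$.

**Perturbative and condensate terms.** These take the form

$$
T_k=\frac{2a^2P_k}{z^{2k+6}}\big(1+r_1a+r_2a^2+r_3a^3+r_4a^4\big)+\frac{C_k\langle j\rangle}{z^{2k+2}} .\tag{12}
$$

Here $P_k=2\int_0^\infty x^{2k+5}w^2dx$. By Eq. (10), it equals $\frac{100}9,\ \frac{800}7,\ \frac{15360}7,\ 61440$ for $k=-2,-1,0,1$.

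Let $m_i$ be the mean of $\ln^i(s/\mu^2)$ with the weight $s^{k+2}w^2ds$. Eq. (10) gives

$$
\sum_i m_i\frac{u^i}{i!}=16^{-u}\frac{H_k(u)}{H_k(0)},\qquad H_k(u)=\frac{\Gamma(\frac52-k-u)\,\Gamma(3+k+u)}{\Gamma(3-k-u)\,\Gamma(8-k-u)} .
$$

Expanding Eq. (3) about $s=\mu^2$ with Eq. (1), we find

$$
\begin{aligned}
r_1&=22.886-5.5m_1,\\
r_2&=349.19-201.56m_1+22.69m_2,\\
r_3&=4194.6-4323.5m_1+1161.2m_2-83.19m_3,\\
r_4&=41225-68341m_1+32478m_2-5515m_3+286m_4 .
\end{aligned}
$$

| $k$ | $m_1$ | $m_2$ | $m_3$ | $m_4$ | $r_1$ | $r_2$ | $r_3$ | $r_4$ |
|---|---|---|---|---|---|---|---|---|
| $-1$ | $-0.0562$ | 0.5771 | $-0.4867$ | 1.603 | 23.20 | 373.6 | 5148 | 66950 |
| 0 | 0.3855 | 0.5058 | 0.3806 | 0.804 | 20.77 | 283.0 | 3084 | 29440 |
| 1 | 0.7426 | 0.9716 | 1.6666 | 4.131 | 18.80 | 221.6 | 1974 | 14020 |

For $k=-1$, the rule (11) replaces $\ln(Q^2/\mu^2)$ in Eq. (5) by $-\ln16-\Phi'(0)=-0.903$. For $k=0,1$ we integrate the spectral density of Eq. (5), which is $11\pi a^2(s)[1+19.76\,a(s)]$. This uses $P_k$ and $m_1$ with $k$ lowered by two, and $m_1=-0.981$ at $k=-2$. The results are

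$$
\begin{aligned}
C_{-1}&=\frac{32\pi}{11}-4\pi a(1+11.20a),\\
C_0&=\frac{1100\pi}9a^2(1+25.15a),\qquad
C_1=\frac{8800\pi}7a^2(1+20.07a).
\end{aligned}\tag{13}
$$

With the condensates of Ref. [6], the last two terms of Eq. (4) change each moment by less than 0.3% at the value of $z$ adopted below. We omit them.

**The instanton term.** We have

$$
K_2(x)=\int_1^\infty e^{-xu}\,\frac{2u^2-1}{\sqrt{u^2-1}}\,du .
$$

So $K_2^2(Q\rho)$ is the Laplace transform of a convolution $\kappa_\rho(t)\ge0$ that vanishes for $t<2\rho$. The term $Q^4K_2^2(Q\rho)$ contributes $-\kappa_\rho'''$ to $F$, and hence $\int\varphi_k'''\kappa_\rho\,dt$ to $S_k$. This integral is zero for $\rho\ge z$. Therefore

$$
S_k^I=\frac{32\pi^2}{z^{2k+6}}\int_0^zd\rho\,\rho^4D(\rho)\,W_k(\rho/z),\tag{14}
$$

where $W_k(y)$ is the moment of $Q^4K_2^2(Qy)$ at $z=1$. Larger instantons enter only through the local condensates.

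The kernels are fixed by their Mellin transforms $\hat W_k(h)=\int_0^1y^{2h-1}W_k(y)\,dy$. For $h>2$,

$$
\int_0^\infty dy\,y^{2h-1}Q^4K_2^2(Qy)=\frac{\sqrt\pi\,\Gamma(h+2)\Gamma(h)\Gamma(h-2)}{4\,\Gamma(h+\frac12)}\,Q^{4-2h}.
$$

The integrals over $y$ and $t$ may be interchanged, since $\kappa_y\ge0$ and $\varphi_k'''$ is bounded with compact support. We apply Eq. (11) with $v=h-2$, and the gamma functions cancel. With $N=3840^2/4$ and $(h)_n=h(h+1)\cdots(h+n-1)$,

$$
\hat W_0=N\frac{(h+\frac12)(h+\frac32)}{(h+2)\,(h)_8},\tag{15}
$$

$$
\hat W_1=-\frac{(h-3)(h+2)(h+7)}{h+\frac32}\,\hat W_0,\tag{16}
$$

$$
\hat W_{-1}=-\frac{h+\frac52}{(h-2)(h+3)(h+8)}\,\hat W_0 .\tag{17}
$$

As a check, $x^4K_2^2(x)$ contains the terms $4$ and $-\frac14x^4\ln x^2$ at small $x$. They require a term $-4/y^4$ in $W_{-1}$ and a constant term $P_k/4$ in each $W_k$. The poles of Eqs. (15)–(17) at $h=2$ and $h=0$ reproduce both.

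**Elimination of the instanton term.** Suppose only that

$$
D(\rho)/\rho^4\ \text{ is nondecreasing for }\ 0<\rho<z .\tag{18}
$$

The semiclassical density grows roughly as $\rho^{5.5}$ and satisfies this condition. So does the fit to lattice data in Eq. (20) of Ref. [17], whose logarithmic slope exceeds 4 up to $\rho=0.38$ fm. The distribution turns over near 0.5 fm, so the condition is false at large sizes, and the cutoff in Eq. (14) is essential.

We claim that Eq. (18) implies

$$
S_1^I\le-\frac{c}{z^2}\,S_0^I,\qquad S_{-1}^I\ge-c'z^2S_0^I,\qquad c=\frac{299}{16},\quad c'=\frac{56}{1875}.\tag{19}
$$

To prove this, put $U_1=-W_1-cW_0$ and $U_2=W_{-1}+c'W_0$, and let $V_i(y)=\int_y^1x^8U_i(x)\,dx$. By Eq. (18), $D$ is a positive superposition of the functions $\rho^4\theta(\rho-\rho_0)$ with $\rho_0\ge0$. It is therefore enough to show that $V_1,V_2\ge0$.

For $h>\frac92$, the Mellin transform of $2y^{-9}V_i(y)$ is $\hat U_i(h)/(h-\frac92)$. From Eqs. (15)–(17),

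$$
\begin{aligned}
\frac{\hat U_1}{h-\frac92}&=N\,\frac{(h+\frac12)\,(h^2+\frac{21}2h+\frac{249}{16})}{(h+2)\,(h)_8},\\[4pt]
\frac{\hat U_2}{h-\frac92}&=c'N\,\frac{(h+\frac12)(h+\frac32)\,(h^2+\frac{27}2h+\frac{1639}{56})}{(h-2)(h+2)(h+3)\,(h)_9}.
\end{aligned}\tag{20}
$$

The two quadratics have real roots. To two decimals they are $(h+1.79)(h+8.71)$ and $(h+2.71)(h+10.79)$. Each factor $h+\alpha$ in a numerator can thus be paired with its own factor $h+\beta$ in the denominator, with $\alpha>\beta$. We take $\beta=0,1,7$ in the first line and $\beta=0,1,2,8$ in the second.

Both expressions are now positive multiples of products of factors of the types

$$
\frac1{h+\beta},\qquad\frac{h+\alpha}{h+\beta}=1+\frac{\alpha-\beta}{h+\beta}.
$$

Each factor is the Mellin transform of a positive measure on $(0,1]$. A product of transforms corresponds to a multiplicative convolution, which preserves positivity. By uniqueness of the Mellin transform, $V_i\ge0$, and Eq. (19) is proved. Both inequalities become equalities for $D\propto\rho^4$, so the constants cannot be improved.

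Inserting Eq. (19) into Eq. (8) gives

$$
\begin{aligned}
T_0-M^2T_{-1}+(1+c'z^2M^2)\,S_0^I&\ge0,\\
T_1-M^2T_0-(c/z^2+M^2)\,S_0^I&\ge0 .
\end{aligned}
$$

Multiply the first line by $c/z^2+M^2$ and the second by $1+c'z^2M^2$, and add. The instanton term cancels, and we obtain the main result:

$$
\boxed{\ (T_{-1}+c'z^2T_0)\,M^4+\Big(\frac{c\,T_{-1}}{z^2}-c'z^2T_1\Big)M^2\ \le\ T_1+\frac{c\,T_0}{z^2}\ }\tag{21}
$$

The $T_k$ are positive, so $M^2$ cannot exceed the positive root of this quadratic, which we call $M_*^2$. It depends only on $z$, $\Lambda$ and $\langle j\rangle$.

**Numerical results.** Integrating Eq. (1) relates $a$ to $z$:

$$
\ln\frac{16}{z^2\Lambda^2}=\frac4{11a}+\frac{102}{121}\ln\frac{11a}4+0.997a+2.98a^2+4.2a^3 .
$$

We convert to physical units with $r_0=0.5$ fm. Then $\Lambda\approx255$ MeV and the lattice mass is 1.56 GeV. We take $\langle j\rangle=14\Lambda^4\approx0.06\ {\rm GeV}^4$, the value used in Ref. [6].

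To estimate the size of $S_k^I$, and to obtain sharper bounds, we also use the two-loop improved semiclassical density, Eq. (3) of Ref. [17]:

$$
D=\frac{d}{\rho^5}(\rho\mu)^{2h},\qquad d=0.002503\,(2/a)^6e^{-2/a},\qquad 2h=11-\tfrac{15}2a .\tag{22}
$$

It gives $S_k^I=32\pi^2d\,4^{2h}\,\hat W_k(h)/z^{2k+6}$. By Eq. (8), both $M_A=(S_0/S_{-1})^{1/2}$ and $M_B=(S_1/S_0)^{1/2}$ are then upper bounds on $M$. Direct substitution gives the following values, in units of $\Lambda$.

| $a$ | $z$ | $T_{-1}$ | $T_0$ | $T_1/10^3$ | $M_*$ | $S^I_{-1}$ | $S^I_0$ | $S^I_1/10^3$ | $M_A$ | $M_B$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 0.060 | 0.398 | 297 | 17340 | 2480 | 9.1 | $-5.3$ | 1535 | $-290$ | 8.0 | 10.8 |
| 0.062 | 0.433 | 262 | 11970 | 1434 | 8.1 | $-9.0$ | 2219 | $-354$ | 7.5 | 8.7 |
| 0.064 | 0.467 | 236 | 8540 | 867 | 7.3 | $-14.8$ | 3123 | $-426$ | 7.3 | 6.2 |

The bounds hold at every $z$ for which the expansion is valid, so no stationary point is needed. We accept $z$ if two criteria are met:

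1. Each $|S_k^I|$ is below 30% of $T_k$.
2. The Cauchy–Schwarz inequality $S_0^2\le S_{-1}S_1$ holds, that is, $M_A\le M_B$.

The third row fails both. The second row, with $z=0.33$ fm, passes both and gives

$$
\begin{aligned}
M&\lesssim8.1\,\Lambda\approx2.1\ {\rm GeV}&&\text{for every distribution obeying Eq. (18)},\\
M&\lesssim7.5\,\Lambda\approx1.9\ {\rm GeV}&&\text{for the density (22)}.
\end{aligned}\tag{23}
$$

At this $z$ the bounds respond to changes of the input as follows.

| Input | $M_*/\Lambda$ | $M_A/\Lambda$ | $M_B/\Lambda$ |
|---|---|---|---|
| central | 8.1 | 7.5 | 8.7 |
| four loops ($r_4=0$) | 8.2 | 7.6 | 8.8 |
| three loops ($r_3=r_4=0$) | 8.2 | 7.5 | 8.6 |
| $\langle j\rangle=9\Lambda^4$ | 8.6 | 8.1 | 8.7 |
| $\langle j\rangle=19\Lambda^4$ | 7.7 | 7.0 | 8.7 |
| $D$ halved | 8.1 | 7.1 | 9.8 |

The bounds move by about 2% or less between three and five loops. These variations are not a rigorous error estimate, for three reasons.

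- The series for $T_{-1}$ converges slowly, with successive terms $1,\ 1.44,\ 1.44,\ 1.23,\ 0.99$. The condensate is defined only together with a truncation of this series, and its intrinsic ambiguity may exceed the range shown [18]. The bound $M_B$ does not use the low-energy theorem and is almost unaffected.
- The normalization of Eq. (22) is uncertain by at least a factor of two. This does not affect $M_*$.
- Multi-instanton terms and instanton–gluon interference [19] are omitted. They leave $M_*$ unchanged only insofar as they can be absorbed into a distribution obeying Eq. (18).

A lower bound needs some information on the spectrum. Suppose that the glueball is the only state below $s_1$. Then $(s-M^2)(s-s_1)\ge0$ on the support of $\sigma$. Integrating this with $w^2d\sigma/s$ gives Temple's inequality [20],

$$
M^2\ge\frac{s_1S_0-S_1}{s_1S_{-1}-S_0}\qquad\text{for }\ s_1S_{-1}>S_0 .\tag{24}
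$$

No duality is assumed above $s_1$. If we take the first excited scalar from the lattice, $\sqrt{s_1}\approx10.5\Lambda$ [1], and use the density (22), the central inputs give

$$
5.9\,\Lambda\lesssim M\lesssim7.5\,\Lambda,\qquad\text{or}\qquad1.5\ {\rm GeV}\lesssim M\lesssim1.9\ {\rm GeV}.\tag{25}
$$

This interval contains the lattice mass. Its lower end is much less stable than its upper end: it moves from $7.1\Lambda$ to $5.2\Lambda$ as $\langle j\rangle$ goes from $9\Lambda^4$ to $19\Lambda^4$.

## 4 Summary

We have constructed glueball sum rules that use the correlator only at times $t<2z$, and calculated their moments to five loops. The direct instanton term is cut off exactly at $\rho=z$, and the Mellin transforms of its kernels are rational. It obeys the sharp inequalities (19) for every size distribution that grows at least as fast as $\rho^4$ below $z$.

These inequalities lead to Eq. (21). Unlike the estimates of Refs. [5–7, 10], it needs no continuum threshold or resonance ansatz. Unlike the bounds of Ref. [9], it needs neither the density nor the mean size of instantons. It gives $M\lesssim8.1\Lambda$, and the semiclassical density gives $M\lesssim7.5\Lambda$, about 23% above the lattice value.

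The inequalities follow exactly from the stated assumptions, while the numbers inherit the uncertainty of the truncated short-distance expansion. The gain over earlier sum rules lies in the model assumptions removed. The results do not reach the precision of lattice calculations.
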